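# Exact Photo Response of Efimov Trimers in All Multipoles and All Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photo response of a zero-range Efimov trimer at unitarity is obtained for arbitrary masses, at every order of the multipole expansion and at every frequency above breakup. The strengths of all final channels are the residues of one elementary function, and the sum over channels converges geometrically. Explicit formulas are given for the $r^2$, quadrupole and dipole operators. The log-periodic modulation of the $r^2$ response is the same at all energies. For the other multipoles, the sum over channels produces a smooth high-frequency tail that dominates the oscillations found in single channels.

## I. Introduction

Efimov trimers [1] have been formed in ultracold gases with radio-frequency fields [2]. Their photo response is a natural place to look for discrete scale invariance. The same three-body problem describes the electromagnetic breakup of the triton and of two-neutron halo nuclei in the unitary limit.

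Bazak and Barnea [3–5] studied the frozen-spin response of three identical bosons. They found the hyperradial integral for a given final channel. From it they predicted log-periodic oscillations near threshold in the $r^2$ transition, and at high frequency in all partial waves. The quadrupole operator, however, couples the trimer to infinitely many channels, including some that do not feel the interaction [6]. Each channel requires its own hyperangular integral. Related integrals for fermions have recently been treated as four-dimensional quadratures [7].

For halo nuclei, the dipole response has been computed numerically, with complete [8] or approximate [9] final-state interaction. Analytic expressions neglect this interaction [10] or retain it only between the neutrons [11]. At high frequency, two-body contact tails are known for the density response of gases [12]. Log-periodic three-body terms are known for spin-flip spectra and momentum distributions [13]. We know of no analytic expression for a complete dipole or quadrupole response with all pairs resonant.

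Here we solve this problem for any $L=0$ Efimov trimer and any polynomial transition operator. The main result, Eqs. (14) and (15), gives the response at all frequencies with the full final-state interaction. We evaluate it for the three lowest operators and then derive its complete high-frequency expansion, Eq. (24). The method combines the Dalgarno–Lewis idea of solving an inhomogeneous equation [14] with the resolvent construction for point interactions [15].

## II. Multipole expansion

Consider particles with masses $m_j$, effective charges $e_j$ and positions $\mathbf r_j$ relative to the center of mass. We choose a reference mass $m_0$ and set $\hbar=2m_0=1$. The trimer $\psi$ has energy $-\kappa^2$. The response to an operator $O$ is

$$
S_O(\omega)=\sum_f|\langle f|O|\psi\rangle|^2\,\delta(E_f-q^2),\qquad \omega=q^2+\kappa^2 . \tag{1}
$$

The photodissociation rate is proportional to $S_O$. The association rate in a Boltzmann gas is proportional to $e^{-q^2/k_BT}S_O$.

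A photon of momentum $\mathbf k_\gamma$ couples through $\sum_je_je^{i\mathbf k_\gamma\cdot\mathbf r_j}$. Up to a phase, each term in the expansion of this operator is a real homogeneous polynomial. We therefore let $O$ be any such polynomial, of degree $\lambda\ge1$.

The dipole is the leading term unless all $e_j/m_j$ are equal. For identical bosons with $m_j=m_0$ and $e_j=1$, the leading response is [3]

$$
k_\gamma^4\left(\frac{S_{\rho^2}}{36}+\frac{S_Q}{45}\right),\qquad 
\rho^2=\sum_j\frac{m_j}{m_0}r_j^2,\qquad Q=\sqrt{4\pi}\sum_j\frac{m_j}{m_0}r_j^2Y_{20}(\hat r_j). \tag{2}
$$

## III. The Three Body Problem

For $(ijk)$ cyclic, let $\mathbf x_k$ and $\mathbf y_k$ be the mass-scaled Jacobi vectors along $\mathbf r_j-\mathbf r_i$ and $\mathbf r_k$. Then $\rho^2=x_k^2+y_k^2$, and the kinetic energy is $-\Delta$ in six dimensions. Different Jacobi sets are related by [16]

$$
\mathbf x_k=-\cos\phi\,\mathbf x_j+\sigma\sin\phi\,\mathbf y_j,\qquad 
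\mathbf y_k=-\sigma\sin\phi\,\mathbf x_j-\cos\phi\,\mathbf y_j . \tag{3}
$$

Here $\phi=\phi_{jk}$ satisfies $\tan^2\phi_{jk}=m_i(m_1+m_2+m_3)/m_jm_k$, and $\sigma=\sigma_{kj}=\pm1$ for $k=j\pm1$ mod 3.

Two or three pairs have infinite scattering length, and any remaining pair is noninteracting. From now on, pair labels run over the resonant pairs. Identical bosons need no separate treatment, because symmetric operators preserve the symmetry of $\psi$.

We put $\tan\alpha_k=x_k/y_k$ and use the measure $d\Omega=\sin^2\alpha\cos^2\alpha\,d\alpha\,d\hat x\,d\hat y/(4\pi)^2$. The hyperangular operator $\hat\Lambda$ is defined by

$$
\Delta(\rho^{\nu-2}F)=\rho^{\nu-4}(\nu^2-\hat\Lambda)F . \tag{4}
$$

*The boundary conditions* — A sector $a=(k,l,l',L,M)$ labels a real orthonormal bipolar harmonic $\mathcal Y_a(\hat x_k,\hat y_k)$. Near $\alpha_k=0$, the projection on $\mathcal Y_a$ of each function used below has the form

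$$
\big(c_a\,\alpha^{-l-1}+\cdots\big)+\Big(\frac{r_a}{2l+1}\,\alpha^{l}+\cdots\Big). \tag{5}
$$

Both series proceed in steps of $\alpha^2$. They have opposite parity, so the singular coefficient $c_a$ and the regular coefficient $r_a$ are unambiguous. The unitary zero-range interaction requires

$$
c_a=0\quad(l\ge1),\qquad r_a=0\quad(l=0). \tag{6}
$$

With these conditions $\hat\Lambda$ is self-adjoint, with a discrete spectrum $\nu_n^2$ that is bounded below. The hyperradial motion separates exactly [1,6]. We exclude the exceptional mass ratios at which some $\nu_n=0$.

*The free solutions* — In sector $a$, the solution of $\hat\Lambda F=\nu^2F$ that is regular at $y_k=0$ and has $c_a=1$ is $f^{ll'}_\nu(\alpha_k)\mathcal Y_a$, where

$$
f^{ll'}_\nu=\frac{\Gamma(A_+)\Gamma(A_-)}{\Gamma(l+\frac12)\Gamma(l'+\frac32)}\sin^l\!\alpha\,\cos^{l'}\!\alpha\;{}_2F_1\big(A_+,A_-;l'+\tfrac32;\cos^2\alpha\big),
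\qquad A_\pm=\frac{l+l'+2\pm\nu}{2}. \tag{7}
$$

These functions are elementary. With $\chi=\pi/2-\alpha$, each is a combination of $\sin\nu\chi$ and $\cos\nu\chi$ with coefficients rational in $\nu$, $\sin\alpha$ and $\cos\alpha$, divided by $\sin(\pi\nu/2)$ or $\cos(\pi\nu/2)$. The cases needed explicitly are $f^{ll'}_\nu=u^{ll'}/(\sin\alpha\cos\alpha)$, with

$$
u^{00}=\frac{\sin\nu\chi}{\sin\frac{\pi\nu}2},\qquad
u^{01}=\frac{\nu\cos\nu\chi-\tan\alpha\sin\nu\chi}{\nu\cos\frac{\pi\nu}2},\qquad
u^{10}=\frac{\cot\alpha\cos\nu\chi-\nu\sin\nu\chi}{\cos\frac{\pi\nu}2},
$$

$$
u^{02}=\frac{(3\tan^2\alpha+1-\nu^2)\sin\nu\chi-3\nu\tan\alpha\cos\nu\chi}{(1-\nu^2)\sin\frac{\pi\nu}2},\qquad
u^{20}=\frac{(3\cot^2\alpha+1-\nu^2)\sin\nu\chi+3\nu\cot\alpha\cos\nu\chi}{3\sin\frac{\pi\nu}2}.
$$

We keep the finitely many sectors with $l+l'\le\lambda$. They include the $l=0$ sector of every $L$ that occurs. For a vector $c$, define $Y_\nu c=\sum_ac_af_\nu^{ll'}\mathcal Y_a$, and denote its vector of regular coefficients by $B(\nu)c$.

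Within one pair, the matrix $B$ is diagonal. The connection formula for ${}_2F_1$ gives

$$
B_{aa}=\frac{2\pi(-1)^{l+1}}{\Gamma(l+\frac12)^2}\,
\frac{\Gamma(A_+)\Gamma(A_-)}{\Gamma(A_+-l-\frac12)\Gamma(A_--l-\frac12)} . \tag{8}
$$

This is an odd rational function of $\nu$ times $\tan(\pi\nu/2)$ or $\cot(\pi\nu/2)$. An entry between different pairs is a Taylor coefficient of (7) at $\alpha=\phi_{jk}$, obtained from (3). Thus all of $B$ is elementary.

We also need Green's identity for these singular functions. Remove the regions $\alpha_k<\epsilon$, which are disjoint for small $\epsilon$, and retain the term of order $\epsilon^0$. We denote this finite part by f.p. In the boundary Wronskian, two singular series give only odd powers of $\epsilon$, and two regular series give a vanishing term. Only the mixed products survive:

$$
(\mu^2-\nu^2)\;\mathrm{f.p.}\!\int d\Omega\,(Y_\mu c)(Y_\nu c')=c^T\big[B(\mu)^T-B(\nu)\big]c' . \tag{9}
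$$

Setting $\mu=\nu$ shows that $B$ is symmetric.

*The trimer* — In the sectors $l=l'=0$ we have $B_{kk}=-\nu\cot(\pi\nu/2)$ and $B_{jk}=f_\nu^{00}(\phi_{jk})$. The Efimov exponent $s$ and the real amplitudes $\beta_k$ satisfy $B(is)\beta=0$. By (9), the normalization is $\beta^T(\partial B/\partial\nu^2)\beta=1$. The bound state is

$$
\psi=\kappa\sqrt{\frac{2\sinh\pi s}{\pi s}}\;\rho^{-2}K_{is}(\kappa\rho)\,\Phi,\qquad 
\Phi=\sum_k\beta_kf^{00}_{is}(\alpha_k). \tag{10}
$$

For three identical bosons, $s\approx1.00624$ and $\beta_k^2=\beta^2\approx0.4527$.

## IV. The Transition Matrix Elements

*The hyperangular weights* — Let $F=O\Phi$ on the unit sphere, and let $w_n$ be the squared norm of its projection on the eigenspace $\nu_n^2$. All the weights are contained in

$$
W(\nu)=\langle F|(\hat\Lambda-\nu^2)^{-1}|F\rangle=\sum_n\frac{w_n}{\nu_n^2-\nu^2}. \tag{11}
$$

We compute $W$ by solving $(\hat\Lambda-\nu^2)u=F$ for generic nonreal $\nu^2$.

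The function $h=\rho^{is-2}\Phi$ is harmonic away from the sets $x_k=0$. In $\Delta(Oh)=(\Delta O)h+2\nabla O\cdot\nabla h$, every term is a polynomial of lower degree times a harmonic function. Hence $\Delta^{\lambda+1}(Oh)=0$ there. Define

$$
\mu_p=\lambda-2p+is,\qquad P(\nu)=\prod_{p=0}^\lambda(\mu_p^2-\nu^2),\qquad G_p=\Delta^p(Oh)\big|_{\rho=1}.
$$

Equation (4) gives $(\hat\Lambda-\nu^2)G_p=(\mu_p^2-\nu^2)G_p-G_{p+1}$. The sum

$$
U_\nu=\sum_{p=0}^{\lambda}\frac{G_p}{(\mu_0^2-\nu^2)\cdots(\mu_p^2-\nu^2)} \tag{12}
$$

therefore satisfies $(\hat\Lambda-\nu^2)U_\nu=F$, by telescoping. Let $c(\nu)$ and $r(\nu)$ be its singular and regular coefficients. They are rational in $\nu^2$ and are found by differentiating elementary functions.

The $\mu_p^2$ are distinct because $s\neq0$. Partial fractions give $U_\nu=\sum_pF_p/(\mu_p^2-\nu^2)$, with $\sum_pF_p=F$ and $\hat\Lambda F_p=\mu_p^2F_p$. This decomposition can be made for each term of $\Phi$ separately. Each resulting piece is regular at $y_k=0$ and contains only sectors with $l+l'\le\lambda$. Thus $F_p=Y_{\mu_p}c^{(p)}$ for some vector $c^{(p)}$, and

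$$
c=\sum_p\frac{c^{(p)}}{\mu_p^2-\nu^2},\qquad r=\sum_p\frac{B(\mu_p)c^{(p)}}{\mu_p^2-\nu^2}.
$$

To impose the boundary conditions, write $u=U_\nu+Y_\nu\gamma$. Split all vectors into an $l=0$ block, labeled $0$, and an $l\ge1$ block, labeled $+$. Conditions (6) give

$$
\gamma_+=-c_+,\qquad \gamma_0=-B_{00}^{-1}v,\qquad v=r_0-B_{0+}c_+ . \tag{13}
$$

The matrix $B_{00}$ is invertible, since a null vector would give $\hat\Lambda$ a nonreal eigenvalue.

Canceling $c_a$ also removes the subleading singularities in that sector. The singular series of $F$ starts no earlier than $\alpha^{l-1}$. Once $c_a=0$, the power-series recursion for $(\hat\Lambda-\nu^2)u=F$ forces the singular series of $u$ to start no earlier than $\alpha^{l+1}$. So $u$ lies in the domain of $\hat\Lambda$, and $W=\int d\Omega\,Fu$.

Applying (9) to each $F_p$, we find

$$
W=\sum_p\frac{\mathrm{f.p.}\int d\Omega\,FF_p}{\mu_p^2-\nu^2}+(r-Bc)^T\gamma .
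$$

With (13), the last term equals $c_+^TB_{++}c_+-v^TB_{00}^{-1}v+c_0^Tr_0-c_+^Tr_+$. Therefore

$$
\boxed{\,W(\nu)=c_+^TB_{++}\,c_+-v^TB_{00}^{-1}v+R(\nu)\,} \tag{14}
$$

where $R$ is rational in $\nu^2$, vanishes at infinity, and has poles only at the points $\mu_p^2$. The function $W$ is regular at the nonreal $\mu_p^2$. At the one possible real point, $\mu_p^2=-s^2$, its only pole is the trimer channel itself, with weight $\langle\Phi|O|\Phi\rangle^2$ when that level is nondegenerate. These conditions fix $R$, and $R$ contributes to the weight of no other channel.

The other weights are thus residues of the first two terms of (14). At a simple noninteger zero of $\det B_{00}$, with null vector $\xi$,

$$
w_n=\frac{(\xi^Tv)^2}{\xi^T(\partial B_{00}/\partial\nu^2)\,\xi}.
$$

The poles of $B$ at integer $\nu$ supply the weights of the noninteracting channels.

*The response function* — For real $\nu_n$, and in the absence of a further three-body resonance, the energy-normalized radial function is $\rho^{-2}J_{\nu_n}(q\rho)/\sqrt2$. It follows that

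$$
\boxed{\,S_O(\omega)=\frac{\kappa^2\sinh\pi s}{\pi s}\sum_nw_n\,I_{\nu_n}^2\,} \tag{15}
$$

The radial integral is the one used in Refs. [4,5]; see Ref. [17], Eq. 6.576.3. With $a_\pm=(\nu+\lambda+2\pm is)/2$, it is

$$
I_\nu=\int_0^\infty\! d\rho\,\rho^{\lambda+1}J_\nu(q\rho)K_{is}(\kappa\rho)
=\frac{2^\lambda\Gamma(a_+)\Gamma(a_-)}{\Gamma(\nu+1)}\,\frac{q^\nu}{\kappa^{\nu+\lambda+2}}\;{}_2F_1\Big(a_+,a_-;\nu+1;-\frac{q^2}{\kappa^2}\Big). \tag{16}
$$

Finitely many channels may have imaginary $\nu=is'$. Let $\kappa'$ be a binding wave number in such a channel, and put $\theta=s'\ln(q/\kappa')$. The continuum solution with the same short-distance phase as $K_{is'}(\kappa'\rho)$ is $\mathrm{Im}[e^{-i\theta}J_{is'}(q\rho)]$. Its squared asymptotic amplitude, relative to a Bessel function of real order, is $\sinh^2(\pi s'/2)+\sin^2\theta$. For this channel one therefore replaces

$$
I_\nu^2\;\longrightarrow\;\frac{\big(\mathrm{Im}[e^{-i\theta}I_{is'}]\big)^2}{\sinh^2(\pi s'/2)+\sin^2\theta}. \tag{17}
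$$

If no imaginary channel contributes, the threshold law is $S_O\propto q^{2\nu_1}$, where $\nu_1$ is the lowest channel with nonzero weight.

To bound the terms of (15), use

$$
K_{is}(\kappa\rho)=\int_0^\infty e^{-\kappa\rho\cosh\tau}\cos s\tau\,d\tau,\qquad
\int_0^\infty e^{-b\rho}J_\nu(q\rho)\,d\rho=\frac{e^{-\nu\,\mathrm{arsinh}(b/q)}}{\sqrt{b^2+q^2}} .
$$

Differentiating the second formula $\lambda+1$ times in $b$ gives $|I_\nu|\le C(1+\nu)^{\lambda+1}e^{-\nu\,\mathrm{arsinh}(\kappa/q)}$, with $C$ independent of $\nu$. Since $\sum_nw_n=\|F\|^2$, the series converges geometrically at every frequency. At high frequency the geometric decay sets in only for $\nu\gtrsim q/\kappa$.

Interference between operators $O$ and $O'$ of degrees $\lambda\ge\lambda'$ is also covered. It vanishes by parity for odd $\lambda-\lambda'$. Otherwise its weights follow by applying (14) to $O\pm\rho^{\lambda-\lambda'}O'$, and the radial factor is the product of the two integrals (16). Every order in $k_\gamma$ is thus determined.

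*The $r^2$ matrix element* — For $O=\rho^2$, only the trimer channel contributes, with $w=1$, $s'=s$ and $\kappa'=\kappa$. Euler's transformation makes the series in (16) terminate:

$$
e^{-i\theta}I_{is}=\frac{4}{\omega^3}\big[(1+is)\kappa^2-(1-is)q^2\big].
$$

The imaginary part is $4s/\omega^2$. Equation (17) then gives, for any masses,

$$
S_{\rho^2}=\frac{32s\kappa^2}{\pi\omega^4}\;\frac{\sinh\pi s}{\cosh\pi s-\cos\big(2s\ln(q/\kappa)\big)} . \tag{18}
$$

The last factor equals $1+2\sum_{n\ge1}e^{-n\pi s}\cos2n\theta$. The threshold amplitude of $8.475\%$ in Ref. [3] is its first harmonic, $2e^{-\pi s}$. In the zero-range limit the modulation is identical at all energies.

*The quadrupole matrix element* — In every Jacobi set, $Q$ is the same harmonic quadratic form in $\mathbf x$ plus that form in $\mathbf y$. Only the sectors $(l,l')=(0,2)$ and $(2,0)$ enter. By rotational covariance, their coefficients can be computed with the form $(\mathbf n\cdot\mathbf x)^2$, where $\mathbf n\cdot\mathbf n=0$.

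The terms $G_0$ and $G_1$ in (12) are too weakly singular to contribute to $c_+$. They do not contribute to $r_0$ either, because the regular part of $h$ vanishes at $x_j=0$. The remaining term is $G_2=8[(\mathbf n\cdot\nabla_x)^2+(\mathbf n\cdot\nabla_y)^2]h$. Acting on $\beta_k/x_k$, it gives $c_+=24\beta/P$.

Near pair $j$, set $\mathbf x_j=\boldsymbol\delta$ and $\mathbf y_j=\hat y$. By (3), $\eta=\sin^2\alpha_k$ equals $\sin^2\phi-\sigma\sin2\phi\;\boldsymbol\delta\cdot\hat y$, up to an isotropic term of second order. Hence $r_0=8g/P$, where

$$
g_j=\sum_{k\ne j}\beta_k\sin^22\alpha\;\partial_\eta^2f^{00}_{is}
=\sum_{k\ne j}\beta_k\Big[(4+s^2)f^{00}_{is}-6\cot2\alpha\,\partial_\alpha f^{00}_{is}\Big]_{\alpha=\phi_{jk}} .
$$

The second form uses the differential equation for $f^{00}_{is}$. Equation (8) and evaluation at $\boldsymbol\delta=0$ give, for $j\neq k$,

$$
(B_{00})_{kk}=-\frac{\nu(\nu^2-4)}{\nu^2-1}\cot\frac{\pi\nu}{2},\qquad 
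(B_{00})_{jk}=f_\nu^{02}(\phi_{jk}),\qquad (B_{0+})_{jk}=f_\nu^{20}(\phi_{jk}).
$$

For $B_{++}$, expand $(\mathbf n\cdot\mathbf x_k)^2G(\eta)$, with $G=f_\nu^{20}/\eta$, to second order in $\boldsymbol\delta$. The averages over $\hat y$ are $\langle(\mathbf n\cdot\hat y)(\boldsymbol\delta\cdot\hat y)\rangle=\mathbf n\cdot\boldsymbol\delta/3$ and $\langle(\mathbf n\cdot\hat y)^2(\boldsymbol\delta\cdot\hat y)^2\rangle=2(\mathbf n\cdot\boldsymbol\delta)^2/15$. They give

$$
(B_{++})_{jk}=\frac{\cos^2\phi}{3}\big(15G+20\eta G'+4\eta^2G''\big)
=\frac{4\cos^2\phi}{3\sqrt\eta}\,\partial_\eta^2\big(\eta^{3/2}f^{20}_\nu\big)=\frac{(\nu^2-1)^2}{9}f_\nu^{02}.
$$

The last step follows by differentiating $\eta^{3/2}f_\nu^{20}\propto{}_2F_1(\frac{\nu-1}2,-\frac{\nu+1}2;\frac32;1-\eta)$. By (8), the diagonal entries have the same ratio, so $B_{++}=(\nu^2-1)^2B_{00}/9$. For any masses, then,

$$
W_Q=\frac{64}{P^2}\Big[(\nu^2-1)^2\beta^TB_{00}\beta-(g-3B_{0+}\beta)^TB_{00}^{-1}(g-3B_{0+}\beta)\Big]+R . \tag{19}
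$$

For identical bosons this reduces to

$$
W_Q=\frac{192\beta^2}{P^2}\Big[(\nu^2-1)^2b_2-\frac{v_2^2}{b_2}\Big]+R, \tag{20}
$$

with

$$
b_2=\frac{\nu(4-\nu^2)\cos\frac{\pi\nu}2+24\nu\cos\frac{\pi\nu}6+\frac8{\sqrt3}(\nu^2-10)\sin\frac{\pi\nu}6}{(\nu^2-1)\sin\frac{\pi\nu}2},
$$

$$
v_2=\frac8{\sqrt3}\left[\frac{(8+s^2)\sinh\frac{\pi s}6-2\sqrt3\,s\cosh\frac{\pi s}6}{\sinh\frac{\pi s}2}-\frac{(2-\nu^2)\sin\frac{\pi\nu}6+\sqrt3\,\nu\cos\frac{\pi\nu}6}{\sin\frac{\pi\nu}2}\right].
$$

The numerator of $b_2$ reproduces the $L=2$ channel equation of Ref. [3]. Its roots $2.823$ and $5.508$ [5] carry weights $0.757$ and $2.9\times10^{-3}$. The poles of the two terms in (20) cancel at $\nu=4$ and $6$. They first survive at $\nu=8$, which is a noninteracting channel of weight $6.9\times10^{-4}$.

*The dipole matrix element* — For $O=\sum_je_jz_j$, the coefficient of $x_{k,z}$ in Jacobi set $k$ is

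$$
d_k=\sqrt{\frac{m_0m_im_j}{m_i+m_j}}\left(\frac{e_j}{m_j}-\frac{e_i}{m_i}\right).
$$

The sectors are $(0,1)$ and $(1,0)$, with harmonics $\sqrt3\,\hat y_z$ and $\sqrt3\,\hat x_z$. Only $G_1=2\nabla O\cdot\nabla h$ contributes to $c_+$ and $r_0$.

Near pair $j$, to first order in $\boldsymbol\delta$, we have $\alpha_k=\phi-\sigma\delta_\parallel$ and $\hat x_k=\sigma\hat y-\cot\phi\,\boldsymbol\delta_\perp$. The components are taken relative to $\hat y$, and $\hat y_k=-\hat y$ at $\boldsymbol\delta=0$. It follows that

$$
(c_+)_k=-\frac{2d_k\beta_k}{\sqrt3P},\qquad 
(r_0)_j=-\frac{2d_j}{\sqrt3P}\sum_{k\ne j}\sigma_{kj}\beta_k\,\partial_\alpha f^{00}_{is}(\phi_{jk}),
$$

$$
(B_{00})_{kk}=\frac{\nu^2-1}{\nu}\tan\frac{\pi\nu}2,\qquad (B_{00})_{jk}=-f_\nu^{01}(\phi_{jk}),\qquad (B_{0+})_{jk}=\sigma_{kj}f^{10}_\nu(\phi_{jk}).
$$

Averaging the first-order terms over $\hat y$ gives $(B_{++})_{jk}=-(\partial_\alpha+2\cot\alpha)f_\nu^{10}=-\nu^2f_\nu^{01}$. Together with (8), this shows that $B_{++}=\nu^2B_{00}$. With $\tilde d_k=d_k\beta_k$, we obtain

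$$
W_D=\frac{4}{3P^2}\Big[\nu^2\tilde d^{\,T}B_{00}\tilde d-\tilde v^TB_{00}^{-1}\tilde v\Big]+R,\qquad
\tilde v_j=\sum_{k\ne j}\sigma_{kj}\beta_k\big[d_kf_\nu^{10}-d_j\partial_\alpha f_{is}^{00}\big]_{\alpha=\phi_{jk}} . \tag{21}
$$

For masses in the ratio $A:1:1$ with a charged core, Eqs. (15) and (21) give the $E1$ strength of a unitary two-neutron halo.

For equal masses and three resonant pairs, as in the unitary triton, $\sum_kd_k=0$ and $\sum_kd_k^2=\frac32|\nabla O|^2$. Equation (21) becomes

$$
W_D=\frac{2\beta^2|\nabla O|^2}{P^2}\Big[\nu^2b_1-\frac{3f_\nu^{10}(\pi/3)^2}{b_1}\Big]+R,\qquad 
b_1=\frac{\nu^2-1}{\nu}\tan\frac{\pi\nu}2+f_\nu^{01}(\pi/3). \tag{22}
$$

The lowest root, $\nu\approx1.773$, carries weight $0.163|\nabla O|^2$. The total required by closure is $|\nabla O|^2/6$.

## V. The High Frequency Tail

Each channel in (15) falls as $q^{-2\lambda-4}$ times a bounded function of $\ln q$, as found in Ref. [4]. However, the limit $q\to\infty$ cannot be taken term by term. To sum the real channels, we drop the finitely many imaginary ones from $W$. Their contribution (17) to the response is $O(q^{-2\lambda-4})$.

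*The weights at large $\nu$* — Put $\nu=it$, with $|t|\to\infty$ and $|\arg t|\le\pi/4$. Entries of $B$ between different pairs decay exponentially. Up to exponentially small terms, the diagonal entries are odd rational functions of $t$, with leading term $(-1)^{l+1}t^{2l+1}/[(2l-1)!!]^2$.

Hence $W(it)$ has an expansion $\sum_{N\ge2}a_Nt^{-N}$. By (14), its odd powers come from

$$
\sum_{l\ge1}c_a^2B_{aa}-\sum_{l=0}r_a^2/B_{aa}.
$$

Let $o_a$ be the coefficient of $\alpha^l$ in the projection of $O$ on $\mathcal Y_a$. Define $\Sigma_l=\sum_a(\beta_ko_a)^2$, where the sum is over sectors with pair angular momentum $l$.

The first term of (12) that contributes to $c_a$ is $p=l$. Applying $\Delta_x^l$ to $x^{l-1}Y_{lm}(\hat x)$ gives

$$
c_a=(-2)^l\,l!\,(2l-1)!!\;\beta_ko_a\,t^{-2l-2}+O(t^{-2l-4}).
$$

Also $r_0=O(t^{-4})$, because $F$ satisfies the $l=0$ condition in (6). The first odd coefficient is therefore $a_5=4\Sigma_1$. If $\Sigma_1=0$, the next is $a_7=-64\Sigma_2$.

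Now consider, for $0<\mathrm{Re}\,u<2$,

$$
\zeta(u)=\sum_nw_n\nu_n^{-u}=\frac2\pi\sin\frac{\pi u}2\int_0^\infty dt\,t^{1-u}W(it).
$$

Subtracting terms of the expansion continues $\zeta$ to the left. The sine cancels the poles due to even $N$. This leaves simple poles at $u=-3,-5,\dots$, with residues $(2/\pi)\sin(\pi u/2)\,a_{2-u}$. Rotating the integration ray by $\pm\pi/4$ shows that $\zeta=O(e^{\pi|\mathrm{Im}\,u|/4})$ in vertical strips, away from the poles.

*The sum over channels* — Put $\varepsilon=\kappa/q$. The Mellin transforms of $K_{is}(x)$ and $x^{\lambda+1}J_\nu(x)$ involve

$$
\tilde K(z)=2^{z-2}\Gamma\Big(\frac{z+is}2\Big)\Gamma\Big(\frac{z-is}2\Big),\qquad
\tilde J(\nu,z)=2^{\lambda+1-z}\frac{\Gamma\big(\frac{\nu+\lambda+2-z}2\big)}{\Gamma\big(\frac{\nu-\lambda+z}2\big)} .
$$

On the lines $\mathrm{Re}\,z=\mathrm{Re}\,z'=\lambda+7/4$, the following representation converges absolutely:

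$$
q^{2\lambda+4}\sum_nw_nI_{\nu_n}^2=\iint\frac{dz\,dz'}{(2\pi i)^2}\,\tilde K(z)\tilde K(z')\,\varepsilon^{-z-z'}D(z,z'),\qquad 
D=\sum_nw_n\tilde J(\nu_n,z)\tilde J(\nu_n,z'). \tag{23}
$$

By Stirling's formula, $\tilde J$ is $\nu^{\lambda+1-z}$ times an asymptotic series in $\nu^{-2}$ that starts with 1. The coefficients are polynomials in $z$, and the remainders are polynomially bounded in $\mathrm{Im}\,z$.

Thus $D$ is a finite combination of the functions $\zeta(z+z'-2\lambda-2+2j)$, plus a remainder that is analytic as far to the left as desired. Its only poles there are simple and lie at odd integers $z+z'\le2\lambda-1$. Since $\tilde K$ decays as $e^{-\pi|\mathrm{Im}\,z|/2}$ up to a power, both contours can be shifted to the left.

The poles of $D$ give odd powers of $\varepsilon$. The poles of $\tilde K$, at $z,z'=\pm is-2j$, give even powers multiplied by $1$ or $\varepsilon^{\pm2is}$. The two families never coincide, so no logarithms arise. The complete asymptotic expansion of the real-channel response is

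$$
\boxed{\,S_O\sim\frac{\kappa^{3-2\lambda}}{q^{5}}\sum_{j\ge0}T_j\,\varepsilon^{2j}
+\frac{\kappa^2}{q^{2\lambda+4}}\sum_{j\ge0}\varepsilon^{2j}\Big[N_j+\mathrm{Re}\big(C_j\,\varepsilon^{-2is}\big)\Big]\,} \tag{24}
$$

At the first pole of $D$, the residues combine into the Parseval integral of $\tilde K(z')\tilde K(2\lambda+1-2l-z')$. This gives

$$
T_{l-1}=\frac{2\cdot4^l(l!)^2}{\pi^2}\,\frac{\sinh\pi s}{s}\,\Sigma_l\int_0^\infty dx\,x^{2(\lambda-l)}K_{is}(x)^2 . \tag{25}
$$

Equation (25) holds for $l=1$. If $\Sigma_1=0$ and $\lambda\ge2$, it also holds for $l=2$.

The residues at $z,z'=\pm is$ give

$$
N_0=\frac{D(is,-is)}{2s^2},\qquad C_0=\frac{4^{is}\,\Gamma(is)}{\Gamma(-is)}\,\frac{D(is,is)}{2s^2}.
$$

In the domain of (23), $D$ is the integral of $2\nu W\tilde J\tilde J/2\pi i$ up the imaginary $\nu$ axis. Applying the reflection formula for $\Gamma$ and continuing to $z=z'=is$, we obtain the amplitude and phase of the leading oscillation:

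$$
C_0=\frac{i(-4)^{\lambda+1}\sinh\pi s}{2\pi^3s^2}\,\frac{\Gamma(is)}{\Gamma(-is)}\;
\mathrm{f.p.}\!\int_0^\infty\! dt\;t\sinh(\pi t)\,W(it)\prod_\pm\Gamma\Big(\frac{\lambda+2-is\pm it}2\Big)^2 . \tag{26}
$$

Here f.p. discards the power terms at the upper limit.

*Visibility of the oscillations* — Using $\int_0^\infty K_{is}^2\,dx=\pi^2/(4\cosh\pi s)$, the leading tails of the dipole response and of the bosonic quadrupole response are

$$
S_D\simeq\frac{2\tanh\pi s}{3s}\sum_k(d_k\beta_k)^2\,\frac{\kappa}{q^5},\qquad 
S_Q\simeq\frac{96\beta^2\tanh\pi s}{s}\,\frac{\kappa}{q^7}\approx43.0\,\frac\kappa{q^7}. \tag{27}
$$

These terms are fixed by the short-distance pair amplitudes, like the contact tails of Ref. [12]. They fall more slowly than any single channel, by one power of $q$.

For identical bosons and $O=\sum_jr_j^\lambda Y_{\lambda0}(\hat r_j)$ with $\lambda\ge2$, exchange symmetry gives $\Sigma_1=0$. The second-order Taylor term in $\mathbf x_k$ gives $\Sigma_2>0$. Every such response therefore falls as $q^{-7}$, and the relative size of its oscillations is $O\big((\kappa/q)^{2\lambda-3}\big)$. This bound does not depend on the value of the integral (26), which we have not evaluated numerically.

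In particular, the quadrupole term eventually dominates the $r^2$ term in (2). The modulation of the total signal then fades at least as fast as $\kappa/q$.

## VI. Conclusion

We have expressed the photo response of an $L=0$ Efimov trimer, for any masses and any multipole order, as a geometrically convergent series whose weights are residues of an elementary function. The solution includes all final-state interactions and the noninteracting channels. It gives explicit quadrupole strengths for bosonic trimers and explicit dipole strengths for the unitary triton and two-neutron halos.

The $r^2$ response oscillates with the same contrast at all energies. In the higher multipoles, the high-frequency oscillations predicted in Refs. [3,4] occur channel by channel but are subleading in the total rate.

The results assume infinite scattering length, no losses, and momenta below the inverse range of the force. The two-body currents considered in Refs. [4,5] are not included.
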